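# A short proof of the Rousseau–Teyssier normal form for unfoldings of convergent saddle-nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau and Teyssier proved that a generic unfolding of a planar saddle-node with an analytic center manifold has an essentially unique analytic normal form. We prove existence and uniqueness using only power series. In a norm with two radii the homological operator is diagonally dominant, and two applications of the implicit function theorem give the normal form. The argument treats all codimensions, all formal invariants, and the orbital and temporal parts at once. It also proves the alternate normal form conjectured by Rousseau and Teyssier.

## 1. Statements and background

Fix $k\ge1$, let $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{k-1})$, and put
$$P=P_\varepsilon(x)=x^{k+1}+\varepsilon_{k-1}x^{k-1}+\dots+\varepsilon_0,\qquad \mathcal O=\mathbb C\{\varepsilon,x,y\}.$$
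We usually omit the argument $\varepsilon$.

Let $Z=(Z_\varepsilon)$ be a holomorphic germ of a family of planar vector fields. Assume that $Z_0$ is a saddle-node of codimension $k$: the origin is a zero of multiplicity $k+1$ with exactly one nonzero eigenvalue. Following [RT21], the unfolding $Z$ is

- *generic* if, in suitable coordinates and parameters, its singular set is $\{P=y=0\}$;
- *purely convergent* if moreover the singular set lies in an invariant holomorphic graph $y=s(\varepsilon,x)$ which for $\varepsilon=0$ is the weak separatrix, tangent to the kernel of the linear part.

Changes of variables are biholomorphic germs $(\varepsilon,x,y)\mapsto(\eta(\varepsilon),\Psi_\varepsilon(x,y))$ fixing the origin. Such a map $\Psi$ is a *conjugacy* if $\Psi^*Z=\widetilde Z$, and an *orbital equivalence* if this holds up to a unit factor. It is *fibered* if it fixes $\varepsilon$ and $x$.

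Let $\mu\in\mathbb C\{\varepsilon\}$ and $\mu_0=\mu(0)$. Let $u\in\mathbb C\{\varepsilon\}[x]$ have degree at most $k$ and be nonzero at the origin. For $A,B\in y\mathcal O$ put
$$\widehat X=P\partial_x+(1+\mu x^k)\,y\partial_y,\qquad X_A=\widehat X+A\,y\partial_y,\qquad Z_{A,B}=\frac{X_A}{1/u+B}=\frac{u}{1+uB}X_A .$$

Every generic purely convergent unfolding is conjugate to such a *prepared form* $Z_{A,B}$, which is formally conjugate to $u\widehat X$. This preliminary fact is known [RT08, RT21], and we reprove it in Section 5. The pair $(\mu,u)$ is the *formal invariant*. It is defined up to the rotations $(\varepsilon_j,x)\mapsto(\alpha^{1-j}\varepsilon_j,\alpha x)$ with $\alpha^k=1$. These preserve all the classes of vector fields considered here, so the choice of representative is immaterial.

A *twist of degree* $\sigma\in\mathbb Z_{\ge0}$ is one of the functions
$$\text{(I)}\quad v=P^\tau y,\ \text{ where }\sigma=(k+1)\tau,\qquad\qquad\text{(II)}\quad v=x^\sigma y .$$
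Set
$$\mathcal N_v=\Big\{\sum_{j=1}^k x^jR_j(\varepsilon,v)\ :\ R_j\in v\,\mathbb C\{\varepsilon,v\}\Big\}.$$

**Theorem 1 (normalization).** *Let $Z$ be a generic purely convergent unfolding with formal invariant $(\mu,u)$. Let $v$ be a twist of degree $\sigma$ with $\mu_0+\sigma\notin\mathbb R_{\le0}$. Then $Z$ is analytically conjugate to $Z_{R,Q}$ for some $R,Q\in\mathcal N_v$.*

For $c\in\mathbb C\{\varepsilon\}^\times$ let $\ell_c(x,y)=(x,cy)$. For $F\in\mathcal O$ let $\Phi_Z^F$ be the map that moves each point $z$ along the flow of $Z$ for time $F(z)$.

**Theorem 2 (uniqueness).** *Let $Z$ and $\widetilde Z$ be normal forms for the same twist $v$, with data $(\mu,u,R,Q)$ and $(\widetilde\mu,\widetilde u,\widetilde R,\widetilde Q)$, and assume $\mu_0+\sigma\notin\mathbb R_{\le0}$. Let $\Psi$ be a change of variables fixing $\varepsilon$.*

1. *$\Psi^*Z$ is a unit multiple of $\widetilde Z$ if and only if $\widetilde\mu=\mu$ and there are $c\in\mathbb C\{\varepsilon\}^\times$ and $F\in\mathcal O$ with*
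$$\Psi=\Phi_Z^F\circ\ell_c,\qquad \widetilde R=R\circ\ell_c .$$
*The pair $(c,F)$ is then unique, and $\Psi$ is fibered if and only if $F=0$.*
2. *Such a $\Psi$ is a conjugacy if and only if $\widetilde u=u$, $\widetilde Q=Q\circ\ell_c$ and $F\in\mathbb C\{\varepsilon\}$.*

### Previous work

For a single foliation with $k=1$, the normal form is due to Loray [L], who extended a result of Écalle by gluing foliated surfaces. Schäfke and Teyssier [ST] treated a single vector field of any codimension. They realized its sectorial moduli by Cauchy–Heine transforms.

For twists of type (I), Theorems 1 and 2 are the Normalization and Uniqueness Theorems of Rousseau and Teyssier [RT21]. Theirs is the only proof for unfoldings that I know, and it has three parts.

- The orbital part for $\tau=0$ uses a holonomy realization theorem, Loray's gluing, a parametric Savelev theorem and the Mattei–Moussu construction.
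- The temporal part uses Cauchy–Heine transforms on spiralling sectors, over a decomposition of parameter space into $\frac1{k+1}\binom{2k}k$ cells.
- The case $\tau>0$ goes through the analytic classification of [RT08] and a realization theorem for its moduli.

The orbital statement for type (II) is posed as a conjecture in [RT21, §8.3], where a temporal version is also suggested.

### What is new

We give a proof of both theorems that uses none of these tools, and it covers the conjectured type (II) as well. It needs only Cauchy's formula, Weierstrass division, local flows, and the holomorphic implicit function theorem in Banach spaces. The separate results of [RT21] on sectorial moduli are neither used nor reproved.

There are two ideas. First, a norm with two radii makes $\widehat X$ diagonally dominant modulo $\mathcal N_v$, provided that either the $x$-disc or the degree $\sigma$ is large. Second, a normal form of large degree is holomorphic near the whole $x$-axis. So one normalization with a large degree supplies the large disc needed for a second normalization with the prescribed degree.

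The combination of majorant norms and rescaling is classical, as in the proof of Poincaré's linearization theorem in [IY, §5]. A large auxiliary parameter, of a different kind and going back to Écalle, also appears in the sectorial construction of [T22].

## 2. Two changes of variables

These formulas are standard; compare [T04].

**Lemma 3.**

(a) *Let $G=(x,ye^g)$ with $g\in\mathcal O$. Then $G^*X_A=X_R$ if and only if $X_Rg+R=A\circ G$. In that case $G^*Z_{A,B}=Z_{R,B\circ G}$.*

(b) *Let $Y=X_A/a$ with $a$ a unit, and let $T\in\mathcal O$. Then $\Phi_Y^T$ is a change of variables, and*
$$(\Phi_Y^T)^*Y=\frac{X_A}{a+X_AT}.$$
*Its inverse is $\Phi_Y^{T^*}$, where $T^*=-T\circ(\Phi_Y^T)^{-1}$, and $T^{**}=T$.*

*Proof.* For (a), apply $X_R$ to $ye^g$.

For (b), note that $Y$ vanishes at the origin. So its flow is defined near the origin for any bounded set of times, and $D\Phi_Y^T(0)=D\Phi_Y^{T(0)}(0)$ is invertible. The chain rule gives $D\Phi_Y^T\cdot Y=(1+YT)\,Y\circ\Phi_Y^T$, which is the stated formula. The last assertion is the group law of the flow. ∎

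## 3. Existence

**Proposition 4.** *Let $v$ be a twist of degree $\sigma$, and let $\rho>0$ satisfy*
$$\rho^k\,|s+\mu_0|\ge2\qquad\text{for all real }s\ge\sigma. \tag{1}$$
*Suppose that $A,B\in y\mathcal O$ are holomorphic near the disc $D_\rho=\{\varepsilon=0,\ |x|\le\rho,\ y=0\}$. Then $Z_{A,B}$ is conjugate, by a map fixing $\varepsilon$, to $Z_{R,Q}$ with $R,Q\in\mathcal N_v$.*

**Proof of Theorem 1.** Start from a prepared form $Z_{A,B}$. The germs $A,B$ are holomorphic near some small disc $D_{\rho'}$. Condition (1) holds for $(\rho',\sigma')$ when $\sigma'$ is large. By Proposition 4 we may therefore assume $A,B\in\mathcal N_{v'}$, where $v'=x^{\sigma'}y$.

Since $v'$ vanishes on the $x$-axis, $A$ and $B$ are now holomorphic near $D_\rho$ for *every* $\rho$. The hypothesis $\mu_0+\sigma\notin\mathbb R_{\le0}$ says that $\inf_{s\ge\sigma}|s+\mu_0|>0$. So (1) holds for the prescribed $\sigma$ when $\rho$ is large. Apply Proposition 4 again. ∎

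The rest of this section proves Proposition 4.

### 3.1. The norm

In case (II) put $e_m=x^m$. In case (I) put
$$e_m=x^jP^q,\qquad\text{where } m=j+(k+1)q,\quad 0\le j\le k.$$
Let $b_{m,n}=e_my^n$ for $m\ge0$ and $n\ge1$. In both cases
$$b_{\sigma n+j,\,n}=x^jv^n\qquad(1\le j\le k). \tag{2}$$
Define an operator $L$, linear over functions of $\varepsilon$, by
$$Lb_{m,n}=n\,b_{m,n}+(m+n\mu_0)\,b_{m+k,n}.$$
We need two facts, in which the coefficients are holomorphic in $\varepsilon$ and the bounds are uniform in $m,m',n$.

* **(i)** $e_me_{m'}$ is a combination of the $e_i$ with $|i-m-m'|\le2k$, with coefficients $O(1)$.
* **(ii)** $(\widehat X-L)b_{m,n}$ is a combination of the $b_{i,n}$ with $|i-m|\le 2k$, with coefficients $O((m+n)|\varepsilon|)$.

Both are immediate in case (II). In case (I) we have $e_me_{m'}=x^{j+j'}P^{q+q'}$ and
$$\widehat Xb_{m,n}=\big(jx^{j-1}P+qx^jP'+nx^j+n\mu x^{j+k}\big)P^qy^n .$$
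The factor $x^{j+j'}$ and the bracket have degree at most $2k$. At $\varepsilon=0$ the bracket equals $nx^j+(m+n\mu_0)x^{j+k}$. Expanding both in $e_0,\dots,e_{2k}$ and using $e_iP^q=e_{i+(k+1)q}$ gives (i) and (ii).

Choose $0<r\le\rho$ with
$$r^k(\sigma+|\mu_0|)\le\tfrac12, \tag{3}$$
and define the weights
$$w(m,n)=\max\big(r^m,\ \rho^m(r/\rho)^{\sigma n}\big)=\begin{cases}r^m,&m\le\sigma n,\\ r^{\sigma n}\rho^{\,m-\sigma n},&m\ge\sigma n.\end{cases}$$
As a maximum of two multiplicative weights, $w$ is submultiplicative. Moreover
$$r^m\le w(m,n)\le\rho^m,\qquad r\le \frac{w(m+1,n)}{w(m,n)}\le\rho .$$

For small $\delta>0$, consider series $f=\sum f_{m,n}(\varepsilon)b_{m,n}$ whose coefficients are bounded and holomorphic on $|\varepsilon|<\delta$. Let $E$ and $E_1$ be the Banach spaces of such series defined by the norms
$$\|f\|=\sum_{m,n}\sup|f_{m,n}|\;w(m,n),\qquad \|f\|_1=\sum_{m,n}(m+n)\sup|f_{m,n}|\;w(m,n).$$
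These series converge normally where $|x|<r$, $|P|<r^{k+1}$ and $|y|<1$. The sum determines the coefficients, by uniqueness in Weierstrass division. Thus $E_1\subset E\subset y\mathcal O$.

Facts (i) and (ii) and the properties of $w$ give
$$\|fg\|\le C\|f\|\,\|g\|,\qquad\|y\partial_yf\|\le\|f\|_1,\qquad\|(\widehat X-L)f\|\le C\delta\|f\|_1, \tag{4}$$
with $C$ independent of $\delta$. Also $L:E_1\to E$ is bounded.

Let $N\subset E$ be the closed subspace of series supported in the strip $\sigma n<m\le\sigma n+k$. By (2), its elements have the form $\sum_{j=1}^k x^jR_j(\varepsilon,v)$ with $R_j$ convergent for $|v|<r^\sigma$. So $N\subset\mathcal N_v$. The norm of $E/N$ is obtained by omitting the terms in the strip.

### 3.2. Diagonal dominance

**Lemma 5.** *For small $\delta$, the map $(f,R)\mapsto\widehat Xf+R$ is an isomorphism $E_1\times N\to E$.*

*Proof.* We must show that $\widehat X:E_1\to E/N$ is an isomorphism. Keep one of the two terms of $L$:
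$$L_0b_{m,n}=\begin{cases}n\,b_{m,n},&m\le\sigma n,\\ (m+n\mu_0)\,b_{m+k,n},&m>\sigma n.\end{cases}$$
The indices on the right run exactly once through the complement of the strip. The moduli of the scalar factors are comparable to $m+n$. In the second case this holds because, by (1), $|s+\mu_0|/(s+1)$ is bounded away from $0$ and $\infty$ on $[\sigma,\infty)$. Hence $L_0:E_1\to E/N$ is an isomorphism, with bounds independent of $\delta$.

We claim that, in $E/N$,
$$\|(L-L_0)b_{m,n}\|\le\tfrac12\|L_0b_{m,n}\| .$$

* If $m+k\le\sigma n$, the ratio of the two norms is $|m/n+\mu_0|\,r^k$, which is at most $\frac12$ by (3).
* If $m\le\sigma n<m+k$, then $(L-L_0)b_{m,n}\in N$, so the left side is zero.
* If $m>\sigma n$, the ratio is at most $\big(|m/n+\mu_0|\,\rho^k\big)^{-1}$, which is at most $\frac12$ by (1).

Summing over $(m,n)$ gives $\|(L-L_0)L_0^{-1}\|\le\frac12$. By (4), $\|(\widehat X-L_0)L_0^{-1}\|\le\frac34$ for small $\delta$. A Neumann series now inverts $\widehat X$. ∎

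### 3.3. The nonlinear equations

Write $A=\sum_{n\ge1}A_n(x)y^n$. We first check that for small $\delta$ there is $M$ with
$$\|A_ny^n\|=O(M^n), \tag{5}$$
and likewise for $B$.

Choose $\rho<\rho_1<\rho_2$ with $A$ holomorphic near $D_{\rho_2}$. For small $\delta$ and some $M$, we have $|A_n(z)|=O(M^n)$ and $|P(z)|\ge\rho_1^{k+1}$ on $|z|=\rho_2$. It follows that the coefficient of $e_m$ in $A_n$ is $O(M^n\rho_1^{-m})$. In case (II) this is Cauchy's inequality. In case (I) it follows from Cauchy's formula, expanded as a Jacobi series:
$$A_n(x)=\sum_{q\ge0}\frac{P(x)^q}{2\pi i}\oint_{|z|=\rho_2}\frac{P(z)-P(x)}{z-x}\,\frac{A_n(z)\,dz}{P(z)^{q+1}} .$$
Here the divided difference is a polynomial of degree $k$ in $x$ with bounded coefficients. Since $w(m,n)\le\rho^m$, we get (5).

Fix $\delta$ so that (5) and Lemma 5 hold. For $t\in\mathbb C$, consider the following equations in $(f,R,T,Q)\in(E_1\times N)^2$:
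$$\begin{aligned}\widehat Xf+R+R\,y\partial_yf&=A(x,tye^f),\\ \widehat XT+Q+R\,y\partial_yT&=B(x,tye^f).\end{aligned} \tag{6}$$
By (4), the left sides are continuous polynomial maps into $E$. The first right side is $\sum_{n\ge1}t^nA_ny^ne^{nf}$. By (4) and (5), its $n$-th term has norm $O\big((|t|Me^{C\|f\|})^n\big)$. So it is a holomorphic $E$-valued function of $(t,f)$ near $0$, and it vanishes for $t=0$. The same holds for the second.

At $t=0$ the system has the zero solution, and its linearization there consists of two copies of the isomorphism of Lemma 5. By the implicit function theorem, (6) has a solution for some $t\ne0$.

Put $G=(x,tye^f)$. Equations (6) say that $X_Rf+R=A\circ G$ and $X_RT+Q=B\circ G$. By Lemma 3,
$$G^*Z_{A,B}=\frac{X_R}{1/u+Q+X_RT}=\big(\Phi^T_{Z_{R,Q}}\big)^*Z_{R,Q}.$$
This proves Proposition 4. ∎

## 4. Uniqueness

Uniqueness comes from the divergence of a two-term recursion.

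**Lemma 6.** *Assume $\mu_0+\sigma\notin\mathbb R_{\le0}$. If $f\in y\mathcal O$ has finite order $n$ in $y$, then $\widehat Xf\notin\mathcal N_v+y^{n+1}\mathcal O$.*

*Proof.* Otherwise the coefficient $f_n\neq0$ of $y^n$ satisfies
$$P\partial_xf_n+n(1+\mu x^k)f_n=(v/y)^n\sum_{j=1}^kc_j(\varepsilon)x^j .$$
Take a monomial in $\varepsilon$ of least degree that occurs in $f_n$ or in some $c_j$. Its coefficients $a=\sum a_mx^m\in\mathbb C\{x\}$ and $\gamma_j\in\mathbb C$ are not all zero, and
$$x^{k+1}a'+n(1+\mu_0x^k)a=\sum_{j=1}^k\gamma_jx^{\sigma n+j}.$$
Comparing coefficients gives $a_m=0$ for $m\le\sigma n$, and
$$a_{m+k}=-(m/n+\mu_0)\,a_m\qquad\text{for }m>\sigma n .$$
These multipliers are nonzero and tend to infinity. Since $a$ converges, $a=0$. Then all $\gamma_j$ vanish too, a contradiction. ∎

The next lemma reduces the problem to fibered maps.

**Lemma 7.** *Let $(\varphi,\psi)$ be an orbital equivalence, fixing $\varepsilon$, between two prepared forms. Then $\psi=ye^g$ for some $g\in\mathcal O$, and $P$ divides $\varphi-x$.*

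*Proof.* For some unit $V$ we have
$$X_A\varphi=V\,P(\varphi),\qquad X_A\psi=V\psi\,\big(1+\widetilde\mu\varphi^k+\widetilde A(\varphi,\psi)\big). \tag{7}$$
Give $x$ weight $1$ and each $\varepsilon_j$ weight $2$, so that $P\partial_x$ strictly raises the weighted order. On $y=0$, the second equation says that $P\partial_x\psi$ is a unit times $\psi$. Hence $\psi(x,0)=0$.

Invertibility of the map now gives $\psi=ye^g$ and $\alpha:=\partial_x\varphi(0)\ne0$. Dividing the second equation by $\psi$ gives $V(0)=1$. The first equation, at $\varepsilon=y=0$, then gives $\alpha^k=1$.

Put $d=\varphi-x$, and let $K=(P(\varphi)-P(x))/(\varphi-x)$ be the divided difference. It is a polynomial in $(\varepsilon,x,\varphi)$ and vanishes at the origin. On the smooth hypersurface $\{P=0\}$, the first equation of (7) reads
$$(1+\mu x^k+A)\,y\partial_yd=VKd .$$
Suppose that the restriction of $d$ to $\{P=0\}$ is nonzero, of order $n\geq 0$ in $y$. Then $n(1+\mu x^k)=VK$ on $\{P=y=0\}$. Evaluating at the origin gives $n=0$, so $K$ vanishes on $\{P=y=0\}$.

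This set contains the curve $\varepsilon=(-x^{k+1},0,\dots,0)$, $y=0$. Along that curve $\varphi=\alpha x+O(x^2)$, so
$$K=(1+\alpha+\dots+\alpha^k)x^k+O(x^{k+1}).$$
The leading coefficient is $k+1$ if $\alpha=1$, and $1$ otherwise. This contradiction shows that $P$ divides $d$. ∎

**Proof of Theorem 2.** The "if" assertions follow from Lemma 3. For the converse, write $Z=UX$ and $\widetilde Z=\widetilde U\widetilde X$, where $X$ and $\widetilde X$ have $x$-component $P$. Let $\Psi^*Z$ be a unit multiple of $\widetilde Z$.

*Step 1: removing the flow.* We have $Zx=UP$ and $ZP=UP'P$, and $P'$ vanishes at the origin. Integrating these equations gives
$$x\circ\Phi_Z^t=x+P\,h(t,\varepsilon,x,y),\qquad h(t,0)=U(0)\,t,$$
with $h$ holomorphic near $\mathbb C\times\{0\}$.

By Lemma 7, $x\circ\Psi^{-1}=x+Pa$ for some $a\in\mathcal O$. By the implicit function theorem there is exactly one $H\in\mathcal O$ with $h(H,\cdot)=a$, that is, with $\Phi_Z^H\circ\Psi$ fibered. By Lemma 3(b) there is then exactly one $F$, namely $H^*$, such that
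$$\Psi=\Phi_Z^F\circ G\quad\text{with $G$ fibered.}$$
In particular, $\Psi$ is fibered if and only if $F=0$.

*Step 2: $G$ is linear.* The map $G$ is a fibered orbital equivalence, so $G^*X=\widetilde X$. By Lemma 7, $G=(x,ye^g)$. Therefore
$$\widetilde\mu x^k+\widetilde R+\widetilde Xg=\mu x^k+R\circ G .$$
On $y=0$ this reads $P\partial_xg=(\mu-\widetilde\mu)x^k$. Uniqueness in Weierstrass division shows that $\widetilde\mu=\mu$ and that $g(x,0)$ depends only on $\varepsilon$.

Thus $G=(x,cye^f)$ with $c\in\mathbb C\{\varepsilon\}^\times$ and $f\in y\mathcal O$, and
$$\widehat Xf=R(x,cye^f)-\widetilde R-\widetilde R\,y\partial_yf .$$
If $f$ had finite order $n$ in $y$, the right side would be congruent modulo $y^{n+1}$ to $R\circ\ell_c-\widetilde R\in\mathcal N_v$. Lemma 6 forbids this. So $f=0$, $G=\ell_c$ and $\widetilde R=R\circ\ell_c$. This proves part 1.

*Step 3: time.* By Lemma 3, $\Psi$ is a conjugacy exactly when
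$$\widetilde X(F\circ\ell_c)=\frac1{\widetilde u}-\frac1u+\widetilde Q-Q\circ\ell_c .$$
Setting $y=0$ shows that $P$ divides $u-\widetilde u$. Hence $\widetilde u=u$ and $F(x,0)\in\mathbb C\{\varepsilon\}$.

Then $f=F\circ\ell_c-F(x,0)$ lies in $y\mathcal O$ and satisfies
$$\widehat Xf=\widetilde Q-Q\circ\ell_c-\widetilde R\,y\partial_yf .$$
Lemma 6 again gives $f=0$. So $F\in\mathbb C\{\varepsilon\}$ and $\widetilde Q=Q\circ\ell_c$. ∎

## 5. The prepared form

To keep the paper self-contained, we prove the preliminary reduction quoted in Section 1. Step 1 below is a Briot–Bouquet argument. Step 2 is Kostov's theorem [K]; see [KR] for another proof. We write $\ell^1$ for the Banach algebra of one-variable power series with absolutely summable coefficients.

**Proposition 8.** *A generic purely convergent unfolding is analytically conjugate to some $Z_{A,B}$ with $A,B\in y\mathcal O$, and $Z_{A,B}$ is formally conjugate to $u\widehat X$.*

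*Proof.* Replace $y$ by $y-s(\varepsilon,x)$. Then $Z$ is a unit times $a\,\partial_x+y\partial_y$, where $a\in\mathcal O$. The function $a(x,0)$ vanishes on $\{P=0\}$ and has order $k+1$ in $x$ at $\varepsilon=0$. So it is a unit times $P$.

*Step 1: the strong separatrices.* Consider the equation
$$y\partial_yh=a(x+h,ty)-a(x,0),$$
with parameters $(\varepsilon,x,t)$. The unknown $h$ is a series in $y$ without constant term such that $y\partial_yh\in\ell^1$. When the parameters vanish, $h=0$ is a solution. Since $\partial_xa(0)=0$, the linearization there is $y\partial_y$, an isomorphism onto $y\ell^1$.

Apply the implicit function theorem, fix a small $t\ne0$, and replace $y$ by $y/t$. We obtain $h\in y\mathcal O$ solving the equation with $t=1$. The map $(x+h,y)$ pulls $a\,\partial_x+y\partial_y$ back to
$$\frac{a(x,0)}{1+\partial_xh}\,\partial_x+y\partial_y .$$
So we may assume that $Z$ is a unit times $P\partial_x+b\,y\partial_y$, with $b$ a unit.

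*Step 2: the form $\beta\,dx/P$, where $\beta=b(x,0)$.* The scaling $S_t(\varepsilon,x)=\big((t^{k+1-j}\varepsilon_j)_j,\,tx\big)$ pulls this form back to $t^{-k}(\beta\circ S_t)\,dx/P$. So we may assume $\beta(0)=1$. Consider the equation
$$(1+\nu\varphi^k)\,\varphi'\,P_\varepsilon=(\beta\circ S_t)\,P_\eta(\varphi),\qquad\varphi=x+g, \tag{8}$$
with parameters $(\varepsilon,t)$. The unknowns are $\eta\in\mathbb C^k$, $\nu\in\mathbb C$, and a series $g(x)$ with $g'\in\ell^1$ and no $x^{k+1}$ term.

At $(\varepsilon,t)=0$ there is the zero solution, with linearization
$$(g,\eta,\nu)\longmapsto\sum_{m\ne k+1}(m-k-1)g_mx^{m+k}-\sum_{j<k}\eta_jx^j+\nu x^{2k+1}.$$
This is an isomorphism onto $\ell^1$. So for a small fixed $t\ne0$, equation (8) has a small solution, holomorphic in $\varepsilon$.

We check that $(\varepsilon,x)\mapsto(\eta,\varphi)$ is a biholomorphic germ fixing the origin. We have $\varphi'(0)\ne0$, and $P_\eta(\varphi)=WP_\varepsilon$ for a unit $W$. At $\varepsilon=0$, the polynomial $P_\eta$ therefore has a root of multiplicity $k+1$ at $\varphi(0)$. It has no term of degree $k$, so $\varphi(0)=0$ and $\eta=0$ there. Next, differentiate $P_\eta(\varphi)=WP_\varepsilon$ at $\varepsilon=0$ along a vector $\xi\in\ker D\eta(0)$. This gives $\sum_{j<k}\xi_jx^j\equiv0\pmod{x^k}$, so $\xi=0$.

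By (8), the conjugate of this germ by $S_t$ transforms $\beta\,dx/P$ into $(1+\mu x^k)\,dx/P$ for some $\mu\in\mathbb C\{\varepsilon\}$. The foliation is given by $dy/y=b\,dx/P$. So in the new coordinates $Z=UX_A$, with $U$ a unit and $A\in y\mathcal O$.

*Step 3: time.* Let $u$ be the remainder in the Weierstrass division of $U(x,0)$ by $P$. Then $1/U(x,0)-1/u=P\partial_xT$ for some $T\in\mathbb C\{\varepsilon,x\}$. Put $B=1/U-1/U(x,0)\in y\mathcal O$. We get $1/U=1/u+B+X_AT$, so $Z$ is conjugate to $Z_{A,B}$ by Lemma 3(b).

*Step 4: the formal model.* For $n\ge1$, the operator $P\partial_x+n(1+\mu x^k)$ is $n$ plus an operator raising the weighted order used in Lemma 7. So it is invertible on $\mathbb C[[\varepsilon,x]]$. Hence (6), with $R=Q=0$ and $t=1$, can be solved formally by induction on the degree in $y$. The formulas of Lemma 3 then give a formal conjugacy between $Z_{A,B}$ and $Z_{0,0}=u\widehat X$. ∎
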